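\documentclass[a4paper,11pt]{amsart}
\usepackage{mathrsfs,amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}[section]

\def\U{\operatorname{U}}
\def\SU{\operatorname{SU}}
\def\GL{\operatorname{GL}}
\def\Res{\operatorname{Res}}
\def\Ind{\operatorname{Ind}}
\def\Gal{\operatorname{Gal}}
\def\tr{\operatorname{tr}}
\def\st{\operatorname{st}}
\def\ord{\operatorname{ord}}
\def\Re{\operatorname{Re}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\DD}{\mathscr{D}}

\begin{document}

\title{On the existence problem for dimension data}
\author{Claude}
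\date{Autonomous unpublished manuscript}

\begin{abstract}
Langlands' program Beyond Endoscopy rests on the prediction that the orders at $s=1$ of the $L$-functions of a tempered automorphic representation form the dimension datum of a subgroup of the $L$-group. We prove that this prediction, and with it the existence of the automorphic Langlands group, is not a formal consequence of functoriality and reciprocity. Over any number field we construct a system of unitary Satake parameters with the Rankin--Selberg property, functoriality, reciprocity and cyclic descent. It has a cuspidal member whose pole orders are not the dimension datum of any subgroup.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The dimension datum of a closed subgroup $H$ of a compact Lie group $G$ is the function $\DD_H:\rho\mapsto\dim\rho^{H}$ on the representations of $G$. A tempered cuspidal automorphic representation $\pi$ of $\GL_n$ over a number field $F$ should give a function of the same kind on the representations of $\U(n)$, namely
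\[\DD_\pi(\rho)=-\ord_{s=1}L^S(s,\pi,\rho).\]
The starting point of \cite{Langlands} is the prediction that $\DD_\pi=\DD_H$ for some subgroup $H={}^{\lambda}H_\pi$, which is to indicate where $\pi$ comes from.

The uniqueness of $H$ has been studied closely. Larsen and Pink \cite{Larsen-Pink} treated connected semisimple subgroups. An, Yu and Yu \cite{An-Yu-Yu} found non-isomorphic connected subgroups with the same datum. Yu \cite{Yu} classified the equalities and the linear relations among the data of connected subgroups. This article is about the prior question, which we call the {\it existence problem}.

\begin{question}\label{Q:existence}
Do functoriality and reciprocity imply that $\DD_\pi$ is the dimension datum of a subgroup?
\end{question}

There is reason to hope so. Under functoriality, isobaric representations can be added, multiplied, dualized, restricted and induced, and they have Schur functors. Rankin--Selberg theory makes the cuspidal ones an orthonormal basis. Langlands \cite{Langlands-Corvallis} suggested that they are the representations of a group $L_F$, and then $H$ would be the closure of an image of $L_F$. Arthur \cite{Arthur} describes a candidate for $L_F$ under further hypotheses. Kazhdan, Larsen and Varshavsky \cite{KLV} showed that, in a related setting, a homomorphism to a connected reductive group can be recovered from semiring data alone. On the other hand, the existence of $L_F$ is usually regarded as a stronger assumption than functoriality (see for instance \cite[Section 6]{Wong}). We know of no earlier proof that it is.

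We answer Question \ref{Q:existence} in the negative, in the following sense. In Definition \ref{D:system} we call a collection of families of Satake parameters, over $F$ and all its finite extensions, a {\it functorial system} if it has these properties:
\begin{itemize}
\item the Ramanujan property and the Rankin--Selberg property;
\item functoriality, including base change and induction for arbitrary extensions;
\item class field theory and Artin reciprocity in both directions;
\item cyclic descent.
\end{itemize}

\begin{theorem}\label{T:main}
Let $F$ be a number field and $p\geq 5$ a prime. There is a functorial system over $F$ containing a cuspidal family $\pi$ of degree $n=p^6$ such that $\DD_\pi\neq\DD_H$ for every closed subgroup $H$ of $\U(n)$. In particular this system has no Langlands group.
\end{theorem}

Passing to maximal compact subgroups, one sees that no reductive subgroup of $\GL_n(\bbC)$ has the datum $\DD_\pi$ either. The system is very hard to tell apart from one that does come from a group.

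\begin{theorem}\label{T:close}
The system in Theorem \ref{T:main} is obtained from a functorial system with a Langlands group by multiplying Satake parameters by $p^2$-th roots of unity. The cuspidal families of the two systems correspond bijectively. Corresponding families have the same traces at the places of degree one over $F$. The quotient of corresponding Rankin--Selberg $L$-functions is an Euler product converging absolutely for $\Re s>1/p$.
\end{theorem}

Behind these theorems is the following statement about compact groups.

\begin{theorem}\label{T:datum}
Let $p\geq5$ be a prime and $n=p^6$. There are a connected semisimple subgroup $K\subset\U(n)$ and closed subgroups $H_0,\dots,H_p$, each containing $K$ with index $p$, such that
\begin{equation}\label{Eq:D}
\DD=\frac1p\Big(\sum_{i=0}^{p}\DD_{H_i}-\DD_K\Big)
\end{equation}
has the following properties.
\begin{enumerate}
\item There are an irreducible closed subgroup $M\subset\U(n)$ and a ring homomorphism $\phi:R(\U(n))\to R(M)$, taking representations to representations and $\bbC^n$ to $\bbC^n$, with $\DD(\rho)=\dim\phi(\rho)^M$ for all $\rho$.
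\item $\DD$ is not the dimension datum of any closed subgroup of $\U(n)$.
\end{enumerate}
\end{theorem}

Theorem \ref{T:main} is an independence result and not a counter-example to Langlands' prediction. Our families are not claimed to come from automorphic forms, and the functional equation is not among the properties of a functorial system. What the theorem shows is that a construction of ${}^{\lambda}H_\pi$, or of $L_F$, must use some input beyond the properties listed above.

The method is as follows. If a group $H$ is an extension of $(\bbZ/p)^2$ by $K$, and the $H_i$ are the preimages of the $p+1$ subgroups of order $p$, then the right side of (\ref{Eq:D}) equals $\DD_H$. For $p=2$ this is the linear relation in the last section of \cite{Yu}. We start from such a group $M$ and alter just one of the $H_i$, multiplying its generator by a scalar of order $p^2$. This keeps the characters of $M$ and changes its $p$-th power map. Clifford theory shows that every Schur functor remains a true representation. However, the $p$-th power map of an actual extension obeys a linear constraint, which the new one violates. The idea of character tables whose power maps need not come from a group goes back to Brauer's pseudo groups \cite{Brauer}. The constraint is in the spirit of P.~Hall's formula for $p$-th powers in $p$-groups.

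The article is organized as follows. Section \ref{S:formulation} defines functorial systems. Section \ref{S:measure} introduces $K$, $M$ and the measure that gives $\DD$. Section \ref{S:twist} proves that the twist preserves positivity. Section \ref{S:system} constructs the system. Section \ref{S:nonexistence} proves that $\DD$ is not a dimension datum. Section \ref{S:remarks} contains some complements.

\smallskip

\noindent{\it Notation and conventions.}
\begin{enumerate}
\item Representations are continuous, unitary and finite-dimensional. We write $R(G)$ for the representation ring of $G$.
\item For a closed subgroup $H\subset\U(n)$, $H^\circ$ is its identity component. Its Sato--Tate measure $\st_H$ is the image of its Haar probability measure in the space of conjugacy classes of $\U(n)$. The measure $\st_H$ and the datum $\DD_H$ determine each other.
\item Extensions of $F$ are finite and lie in a fixed algebraic closure. We write $W_{F'}$ for the Weil group of $F'$, and $Nw$ for the norm of a finite place $w$.
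\item Throughout, $p\geq5$ is a prime, $\omega=e^{2\pi i/p}$, and $\mu_m$ is the group of $m$-th roots of unity.
\end{enumerate}

\section{Formulation of the problem in terms of Satake parameters}\label{S:formulation}

A {\it family of degree $m$} over an extension $F'$ of $F$ is a collection $c=(c_w)$ of conjugacy classes in $\U(m)$, indexed by almost all finite places $w$ of $F'$. Families that agree at almost all places are identified. The Ramanujan property is thus built in. Sums, tensor products and complex conjugates are formed place by place. We put
\[L(s,c)=\prod_w\det(1-c_wNw^{-s})^{-1}.\]
The {\it base change} of $c$ to $F''\supset F'$ has the class $c_w^{d}$ at a place of residue degree $d$ over $w$.

Let $G=\prod_i\Res_{F_i/F'}\GL_{m_i}$. We take the compact form of its $L$-group,
\[{}^LG=\Big(\prod_i\U(m_i)^{[F_i:F']}\Big)\rtimes W_{F'}.\]
Families $c_i$ of degree $m_i$ over $F_i$ define, in the usual way, a conjugacy class in ${}^LG$ over the Frobenius at almost every place of $F'$. A representation $\rho$ of ${}^LG$ then gives a family $\rho((c_i))$ over $F'$. This operation includes tensor products, Schur functors, induction, tensor induction, and twists by representations of $W_{F'}$.

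\begin{definition}\label{D:system}
A functorial system over $F$ consists of a set of families over each extension $F'$ of $F$. They are called cuspidal, and their finite sums are called automorphic. We require the following.
\begin{enumerate}
\item[(F1)] (Rankin--Selberg.) For cuspidal $c,c'$ over $F'$, the function $L(s,c\otimes\overline{c'})$ is meromorphic for $\Re s>1/2$. At $s=1+it$ it has a simple pole if $c'=c\otimes|\cdot|^{it}$, and is holomorphic and non-zero otherwise.
\item[(F2)] (Functoriality.) Every base change of an automorphic family is automorphic. If the $c_i$ are automorphic, then so is $\rho((c_i))$ for every representation $\rho$ of ${}^LG$.
\item[(F3)] (Reciprocity.) Every irreducible representation of $W_{F'}$ gives a cuspidal family. A cuspidal family arises in this way if it has degree one, or if some base change of it is a sum of families of degree one. A cuspidal family taking only finitely many values comes from an Artin representation.
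\item[(F4)] (Cyclic descent.) If $F''/F'$ is cyclic, every $\Gal(F''/F')$-invariant cuspidal family over $F''$ is the base change of a cuspidal family over $F'$.
\end{enumerate}
For a cuspidal family $\pi$ of degree $n$ over $F$ and a representation $\rho$ of $\U(n)$, put $\DD_\pi(\rho)=-\ord_{s=1}L(s,\rho(\pi))$.
\end{definition}

For the unitary cuspidal automorphic representations of the general linear groups, (F1) and (F4) are theorems \cite{Jacquet-Shalika, Shahidi, Arthur-Clozel}. The Ramanujan property, (F2) and (F3) are conjectured.

A {\it Langlands group} of the system over $F$ is a topological group with elements $g_v$, indexed by the finite places of $F$, such that $r\mapsto(r(g_v))$ is a bijection from its irreducible representations to the cuspidal families over $F$.

\begin{lemma}\label{L:group-datum}
If the system has a Langlands group, then every $\DD_\pi$ is a dimension datum.
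\end{lemma}

\begin{proof}
Let $\pi$ correspond to $r$, and let $H$ be the closure of the image of $r$. The irreducible summands of $\rho\circ r$ give the cuspidal summands of $\rho(\pi)$. By (F1) with $c'=1$, the number of trivial summands is $\DD_\pi(\rho)$. It is also $\dim\rho^H$.
\end{proof}

\section{A twisted Sato--Tate measure}\label{S:measure}

Let $\Delta=\bbF_p^2$, written additively. Put
\[V=\bbC^{\Delta}\otimes(\bbC^p)^{\otimes4}=\bigoplus_{\delta\in\Delta}V_\delta,\qquad n=\dim V=p^6.\]
Write the elements of $\SU(p)^{2p}$ as $((a_x)_{x\in\bbF_p},(b_y)_{y\in\bbF_p})$, and let such an element act on $V_{(x,y)}$ by
\[a_x\otimes\overline{a_{x+1}}\otimes b_y\otimes\overline{b_{y+1}}.\]
Let $K\subset\U(n)$ be the image. The $V_\delta$ are pairwise non-isomorphic irreducible representations of $K$, so the centralizer of $K$ is $\U(1)^\Delta$.

The group $\Delta$ acts on $\bbC^\Delta$ by translations. It normalizes $K$ and shifts the indices $x$ and $y$. Put $M=K\rtimes\Delta\subset\U(n)$, and let $\gamma:M\to\Delta$ be the projection. The group $M$ is irreducible on $V$.

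The center $Z$ of $K$ lies in $\mu_p^\Delta$. Identify $\mu_p$ with $\bbF_p$ by means of $\omega$. Then
\begin{equation}\label{Eq:Z}
Z=\Big\{(x,y)\mapsto P(x)+Q(y)\ \Big|\ P,Q:\bbF_p\to\bbF_p,\ \sum_xP(x)=\sum_yQ(y)=0\Big\}.
\end{equation}
In particular $Z$ contains all affine functions on $\Delta$. Let $Z_0\subset Z$ be the group of constant functions, that is, the scalar matrices $\mu_p$.

\begin{lemma}\label{L:commutator}
For $0\neq\delta\in\Delta$, every element of $Z_0$ is of the form $\delta(z)z^{-1}$ with $z\in Z$.
\end{lemma}

\begin{proof}
Let $z$ run through the linear functions on $\Delta$.
\end{proof}

Let $T$ be a maximal torus of $K$, $\Lambda$ its character lattice and $\Phi\subset\Lambda$ the root system. The trace form of $\U(n)$ is the same multiple of the Killing form on all $2p$ simple factors. We scale it so that $(\alpha,\alpha)=2$ for $\alpha\in\Phi$. The next lemma says that $\Phi$ is the maximal root system $\Psi_T$ of \cite[Section 3]{Yu}.

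\begin{lemma}\label{L:lattice}
If $0\neq\beta\in\Lambda$ and $2\beta/(\beta,\beta)$ lies in the dual lattice $\Lambda^*$, then $\beta\in\Phi$.
\end{lemma}

\begin{proof}
Both $\Lambda$ and $\Lambda^*$ lie between the root lattice and the weight lattice of $\SU(p)^{2p}$. The quotient of these two lattices is $\bbF_p^{p}\times\bbF_p^{p}$. The weights of $V$ generate $\Lambda$, and those of $V_{(x,y)}$ have the class $(e_x-e_{x+1},e_y-e_{y+1})$. Hence $\Lambda$ is the preimage of
\[\mathcal C=\Big\{(u,u')\ \Big|\ \sum u_x=\sum u'_y=0,\ \sum xu_x=\sum yu'_y\Big\}.\]
The lattice $\Lambda^*$ is the preimage of $\mathcal C^\perp$, which is spanned by the pairs of functions $(1,0)$, $(0,1)$ and $(x,-y)$.

A non-zero element of $\mathcal C$ or of $\mathcal C^\perp$ has at least three non-zero coordinates. A weight of $\SU(p)$ outside the root lattice has square length at least $(p-1)/p\geq4/5$. So a vector of $\Lambda$ or $\Lambda^*$ outside the root lattice has square length at least $12/5$. It follows that all non-zero vectors of $\Lambda$ and $\Lambda^*$ have square length at least $2$, with equality only for roots. The square lengths of $\beta$ and $2\beta/(\beta,\beta)$ have product $4$, so both equal $2$.
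\end{proof}

Define $f:\Delta\to\mu_p$ by $f(j,j)=\omega^j$ and $f(x,y)=1$ for $x\neq y$. The function $f$ is not a character, but its restriction to each proper subgroup of $\Delta$ is one. Thus
\begin{equation}\label{Eq:f}
f(m\delta)=f(\delta)^m\qquad(m\in\bbZ,\ \delta\in\Delta).
\end{equation}
Choose $\eta:\Delta\to\mu_{p^2}$ with $\eta^p=f$, and with $\eta(\delta)=1$ whenever $f(\delta)=1$.

\begin{definition}\label{D:nu}
Let $\nu$ be the image of the Haar probability measure of $M$ under the map sending $h$ to the conjugacy class of $\eta(\gamma(h))h$ in $\U(n)$. Put $\DD(\rho)=\int\tr\rho\,d\nu$.
\end{definition}

For each of the $p+1$ lines $\ell\subset\Delta$, the union $H_\ell$ of the cosets $\eta(\delta)\delta K$, $\delta\in\ell$, is a group, by (\ref{Eq:f}) and the inclusion $\mu_p\subset K$. Counting cosets gives
\[\nu=\frac1p\Big(\sum_\ell\st_{H_\ell}-\st_K\Big).\]
So $\DD$ is of the form (\ref{Eq:D}).

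\section{Twisting of representations}\label{S:twist}

Let $\mathcal W$ be a topological group with a continuous homomorphism to $\Delta$. We shall take for $\mathcal W$ either $\Delta$ or a Weil group. Put $L=K\rtimes\mathcal W$, and write $\gamma:L\to\Delta$ for the resulting homomorphism. The subgroup $Z_0=\mu_p$ is central in $L$.

\begin{definition}\label{D:twist}
A pair $(g,\zeta)\in L\times\mu_{p^2}$ is admissible if $\zeta^p=f(\gamma(g))$. Let $b$ be a representation of $L$. Write $b=\bigoplus_{\epsilon=0}^{p-1}b_\epsilon$, where $z\in Z_0$ acts on $b_\epsilon$ by $z^\epsilon$. For an admissible pair put
\[b^\natural(g,\zeta)=\bigoplus_{\epsilon=0}^{p-1}\zeta^{\epsilon}\,b_\epsilon(g).\]
\end{definition}

By (\ref{Eq:f}), if $(g,\zeta)$ is admissible then so is $(g^m,\zeta^m)$. Moreover $b^\natural(g^m,\zeta^m)=b^\natural(g,\zeta)^m$.

\begin{lemma}\label{L:trace}
If $\epsilon\neq0$ and $\gamma(g)\neq0$, then $\tr b_\epsilon(g)=0$. Consequently $\tr b^\natural(g,\zeta)=\tr b(g)$, unless $\gamma(g)=0$ and $\zeta\neq1$.
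\end{lemma}

\begin{proof}
By Lemma \ref{L:commutator}, $g$ is conjugate in $L$ to $zg$ for every $z\in Z_0$.
\end{proof}

We shall show that the matrices $b^\natural(g,\zeta)$ are values of true representations of a larger group. Put
\[A=\mu_{p^2}^{\Delta}\times(Z/Z_0),\]
with the natural action of $\Delta$ on both factors. Embed $Z$ in $A$ by $z\mapsto(z,zZ_0)$. Let $\widetilde K$ be the central product of $K$ and $A$ over $Z$, and put
\[\widetilde L=\widetilde K\rtimes\mathcal W\supset L.\]
We identify $\mu_{p^2}$ with the group of constant functions in the first factor of $A$. It is central in $\widetilde L$ and meets $L$ in $Z_0$. So an admissible pair gives an element $\zeta g\in\widetilde L$.

\begin{proposition}\label{P:twist}
Call a representation $r$ of $\widetilde L$ and a representation $b$ of $L$ associated if $r(\zeta g)$ is conjugate to $b^\natural(g,\zeta)$ for every admissible pair $(g,\zeta)$. Then every $r$ is associated with some $b$, and every $b$ is associated with some $r$.
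\end{proposition}

\begin{proof}
Admissible pairs are closed under powers. So $r$ and $b$ are associated as soon as $\tr r(\zeta g)=\tr b^\natural(g,\zeta)$ for all admissible pairs.

Let $r$ be given. We may assume that $\zeta\in\mu_{p^2}$ acts on it by a scalar $\zeta^k$. Then $\tr r(\zeta g)=\zeta^k\tr r(g)$. There are three cases.

(a) {\it $p\nmid k$.} Take $b=r|_L$. Then $b=b_\epsilon$ with $\epsilon\equiv k\pmod p$. If $\gamma(g)\neq0$, both traces vanish by Lemma \ref{L:trace}. If $\gamma(g)=0$, then $\zeta^p=1$ and so $\zeta^k=\zeta^\epsilon$.

(b) {\it $p^2\mid k$.} Take $b=r|_L$. Then $b=b_0$ and $\zeta^k=1$.

(c) {\it $k=pj$ with $p\nmid j$.} Here $\zeta^k=f(\gamma(g))^j$. We must show that $g\mapsto f(\gamma(g))^j\tr r(g)$ is the character of a representation $b$ of $L$. Such a $b$ is trivial on $Z_0$, so that $b^\natural(g,\zeta)=b(g)$.

We may assume that $r$ is irreducible. Let $\chi$ be a character of the finite normal abelian subgroup $A$ that occurs in $r$. By Clifford theory, $r$ is induced from a representation $r'$ of the stabilizer $\widetilde K\rtimes\mathcal W'$ of $\chi$. A $\Delta$-invariant character of $\mu_{p^2}^\Delta$ is a power of the product of the $p^2$ coordinates, so it is trivial on the constant functions. But $\chi$ is non-trivial on them. Therefore the image of $\mathcal W'$ is a proper subgroup of $\Delta$, and $f\circ\gamma$ is a linear character of $L'=K\rtimes\mathcal W'$. Now $r|_L=\Ind_{L'}^L(r'|_{L'})$, and $f\circ\gamma$ is a class function on $L$. Hence
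\[b=\Ind_{L'}^{L}\big(r'|_{L'}\otimes(f\circ\gamma)^j\big)\]
has the required character.

Conversely, let $b$ be irreducible, so that $b=b_\epsilon$ for some $\epsilon$.

Suppose $\epsilon=0$. The second projection $A\to Z/Z_0$ and the quotient map $L\to L/Z_0$ agree on $Z$. Together they define a homomorphism $\widetilde L\to L/Z_0$ that is trivial on $\mu_{p^2}$. The pull-back of $b$ along it is associated with $b$.

Suppose $\epsilon\neq0$. By Lemma \ref{L:commutator}, a character $\chi$ of $Z$ occurring in $b$ has trivial stabilizer in $\Delta$. So $b$ is induced from a representation $b'$ of $L'=\ker\gamma$ on which $Z$ acts by $\chi$. The group $A$ is central in $L'A$ and meets $L'$ in $Z$. Any extension of $\chi$ to $A$ therefore extends $b'$ to $L'A$. Inducing to $\widetilde L$ gives a representation $r$ with $r|_L=b$, on which $\mu_{p^2}$ acts by a character that is non-trivial on $Z_0$. By (a), $r$ is associated with $b$.
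\end{proof}

\begin{proof}[Proof of Theorem \ref{T:datum}(1)]
Take $\mathcal W=\Delta$, so that $L=M$, and let $r$ be associated with $V$. Given a representation $\rho$ of $\U(n)$, let $\phi(\rho)$ be a representation of $M$ associated with $\rho\circ r$. Evaluate at the admissible pair $(h,\eta(\gamma(h)))$. Since $V=V_1$ in the notation of Definition \ref{D:twist} and $\eta(0)=1$, Lemma \ref{L:trace} gives
\begin{equation}\label{Eq:phi}
\tr\phi(\rho)(h)=\tr\rho\big(\eta(\gamma(h))h\big)\qquad(h\in M).
\end{equation}
So $\phi$ is a ring homomorphism and $\dim\phi(\rho)^M=\DD(\rho)$. By Lemma \ref{L:trace} again, $\phi(V)=V$.
\end{proof}

\section{Construction of the functorial system}\label{S:system}

Fix a Galois extension $E/F$ with group $\Delta$. One exists by class field theory. For each extension $F'$ of $F$ we apply Section \ref{S:twist} to $\mathcal W=W_{F'}$ and obtain groups $L_{F'}\subset\widetilde L_{F'}$. For each finite place $v$ of $F$ choose a Frobenius element $\varphi_v\in W_F$, and let $\delta_v$ be its image in $\Delta$.

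Suppose elements $g_v\in K\varphi_v\subset L_F$ have been chosen. For almost all $v$, the places $w$ of $F'$ over $v$ correspond to the orbits of $g_v$ on $L_F/L_{F'}$. If $w$ corresponds to the orbit of $xL_{F'}$, then its residue degree $d=d(w/v)$ is the length of that orbit. We put
\[g_w=x^{-1}g_v^{d}x\in L_{F'}.\]
This element is well defined up to conjugacy. A representation $b$ of $L_{F'}$ gives a family $(b(g_w))$, whose $L$-function we denote by $L(s,b)$. The following is a standard argument with random Euler products.

\begin{lemma}\label{L:random}
The $g_v$ can be chosen so that, for every $F'$ and every irreducible representation $b$ of $L_{F'}$ that is non-trivial on $K$, the function $L(s,b)$ is holomorphic and non-zero for $\Re s>1/2$.
\end{lemma}

\begin{proof}
Put $g_v=k_v\varphi_v$, where the $k_v$ are independent and Haar distributed in $K$. Up to a series that converges absolutely for $\Re s>1/2$, the logarithm of $L(s,b)$ is
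\[\sum_vX_vNv^{-s},\qquad X_v=\sum_{w\mid v,\ d(w/v)=1}\tr b(g_w).\]
The $X_v$ are independent and uniformly bounded. They have mean zero, because $K$ is normal and so $b$ has no $K$-fixed vectors. By Kolmogorov's theorem, for each rational $s>1/2$ the series, ordered by $Nv$, converges almost surely. Being a Dirichlet series, it is then almost surely holomorphic for $\Re s>1/2$.

The group $W_{F'}$ is the product of $\bbR$ and a compact metrizable group. So there are only countably many pairs $(F',b)$ up to twisting by $|\cdot|^{it}$, and such a twist only translates $s$. Almost every choice therefore works for all pairs at once.
\end{proof}

Fix such a choice. If $b$ is irreducible and trivial on $K$, then $L(s,b)$ is an Artin--Weil $L$-function. It is meromorphic, and it has no zero or pole on $\Re s=1$ unless $b=|\cdot|^{it}$ \cite{Tate}. Decomposing $b\otimes\overline{b'}$ into irreducibles, we obtain the following.
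\begin{itemize}
\item[($*$)] For irreducible $b$ and $b'$, the function $L(s,b\otimes\overline{b'})$ is meromorphic for $\Re s>1/2$. At $1+it$ it has a simple pole if $b'\cong b\otimes|\cdot|^{it}$, and is holomorphic and non-zero otherwise.
\end{itemize}
In particular, for every representation $b$ of $L_{F'}$,
\begin{equation}\label{Eq:mean}
\lim_{s\to1^+}\ \frac{\sum_w\tr b(g_w)Nw^{-s}}{-\log(s-1)}=\dim b^{L_{F'}}.
\end{equation}

We now twist. Put $\widetilde g_v=\eta(\delta_v)g_v\in\widetilde L_F$. Since $\eta(\delta_v)$ is central, the recipe above produces from $\widetilde g_v$ the elements
\[\widetilde g_w=\zeta_wg_w\in\widetilde L_{F'},\qquad\zeta_w=\eta(\delta_v)^{d(w/v)}.\]
We have $\gamma(g_w)=d(w/v)\delta_v$, so the pair $(g_w,\zeta_w)$ is admissible by (\ref{Eq:f}). For a representation $b$ of $L_{F'}$, let $b^\natural$ denote the family $(b^\natural(g_w,\zeta_w))$.

\begin{definition}\label{D:model}
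The cuspidal families over $F'$ are the families $b^\natural$, where $b$ is an irreducible representation of $L_{F'}$.
\end{definition}

\begin{proposition}\label{P:system}
Definition \ref{D:model} gives a functorial system, and Theorem \ref{T:close} holds for it.
\end{proposition}

\begin{proof}
(F1). Let $w$ have degree $d$ over $v$, and let $m\geq1$ with $p\nmid md$. If $\gamma(g_w^m)=md\,\delta_v$ is zero, then $\delta_v=0$ and $\zeta_w=1$. So Lemma \ref{L:trace} gives
\begin{equation}\label{Eq:sametrace}
\tr\big(b^\natural(g_w,\zeta_w)^m\big)=\tr\big(b(g_w)^m\big)\qquad(p\nmid md).
\end{equation}
In the remaining terms $Nw^m\geq Nv^p$. Hence $\log L(s,b^\natural\otimes\overline{b'^\natural})$ and $\log L(s,b\otimes\overline{b'})$ differ by a series that converges absolutely for $\Re s>1/p$. By ($*$), the map $b\mapsto b^\natural$ is injective on isomorphism classes of representations. It commutes with twisting by $|\cdot|^{it}$. So (F1) follows from ($*$).

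(F2). By Proposition \ref{P:twist}, the automorphic families over $F'$ are exactly the families $(r(\widetilde g_w))$, where $r$ is a representation of $\widetilde L_{F'}$. The base change of such a family comes from the restriction of $r$.

Suppose that $c_i$ comes from a representation $r_i$ of $\widetilde L_{F_i}$. Since $\widetilde L_{F'}/\widetilde L_{F_i}=W_{F'}/W_{F_i}$, non-abelian induction turns the $r_i$ into a homomorphism $\widetilde L_{F'}\to{}^LG$ over $W_{F'}$. It sends $\widetilde g_w$ to the class defined by the $c_i$. Its composite with $\rho$ is a representation of $\widetilde L_{F'}$, which gives the family $\rho((c_i))$.

(F3). If $b$ is trivial on $K$, then $b^\natural$ is the family of the representation $b$ of $W_{F'}$. The base change of $b^\natural$ to $F''$ is $(b|_{L_{F''}})^\natural$. If this is a sum of families of degree one, then by injectivity $b|_{L_{F''}}$ is a sum of linear characters. Then $b$ is trivial on the semisimple group $K$. This includes the case where $b^\natural$ has degree one.

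Suppose that $b^\natural$ takes finitely many values. By (\ref{Eq:sametrace}), some non-zero polynomial $q$ vanishes at $\tr b(g_w)$ for almost all $w$ of degree one over $F$. The function $|q(\tr b)|^2$ is a linear combination of characters. By (\ref{Eq:mean}) it has integral zero over the closure of the image of $b$. So $\tr b$ takes finitely many values on that compact group, which is therefore finite. Thus $b$ is an Artin representation.

(F4). The map $b\mapsto b^\natural$ commutes with the action of $L_{F'}/L_{F''}=\Gal(F''/F')$. So an invariant cuspidal family comes from an invariant irreducible representation of $L_{F''}$. This extends to $L_{F'}$, because the quotient is cyclic.

Finally, consider the untwisted families $(b(g_w))$. The same arguments, with $L$ in place of $\widetilde L$, show that they form a functorial system. It has the Langlands group $L_F$. The comparison in Theorem \ref{T:close} was proved under (F1).
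\end{proof}

Regard $V$ as an irreducible representation of $L_F$ through $L_F\to M$, and put $\pi=V^\natural$. This is a cuspidal family of degree $n$ over $F$, with $\pi_v=\eta(\delta_v)V(g_v)$. By (\ref{Eq:phi}), $\tr\rho(\pi_v)=\tr\phi(\rho)(g_v)$. So (\ref{Eq:mean}) gives
\begin{equation}\label{Eq:Dpi}
\DD_\pi(\rho)=\dim\phi(\rho)^M=\DD(\rho).
\end{equation}

\section{Non-existence of the subgroup}\label{S:nonexistence}

Suppose that $H\subset\U(n)$ is a closed subgroup with $\DD_H=\DD$, that is, with $\st_H=\nu$. We first show that $H$ is an extension of $\Delta$ by $K$. We then read off its $p$-th power map from $\nu$ and obtain a contradiction.

\subsection{The identity component and the component group}

\begin{lemma}\label{L:identity}
We have $[H:H^\circ]=p^2$, and $H^\circ$ is conjugate to $K$.
\end{lemma}

\begin{proof}
The elements of $M$ outside $K$ have trace zero. The elements of $H$ outside $H^\circ$ form a compact set that does not contain $1$. So on a small neighbourhood of the identity class,
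\[[H:H^\circ]^{-1}\st_{H^\circ}=p^{-2}\st_K.\]
Take maximal tori of $H^\circ$ and $K$ inside the diagonal torus. Comparing supports near the identity, we see that their Lie algebras have the same union of $S_n$-conjugates. So the tori are conjugate, and we may assume that $T$ is a maximal torus of $H^\circ$. Let $\Phi'\subset\Lambda$ be the root system of $H^\circ$.

We use the method of \cite{Larsen-Pink}, in the form given in \cite[Section 3]{Yu}. By the Weyl integration formula, $\st_{H^\circ}$ pulls back to the density $F_{\Phi'}$ on $T$ obtained by averaging
\[|W_{\Phi'}|^{-1}\prod_{\alpha\in\Phi'}(1-e^\alpha)\]
over the finite group $N_{\U(n)}(T)/C_{\U(n)}(T)$. Likewise $\st_K$ pulls back to $F_\Phi$. The trigonometric polynomials $[H:H^\circ]^{-1}F_{\Phi'}$ and $p^{-2}F_\Phi$ agree near $1$, hence everywhere. Both $F_{\Phi'}$ and $F_\Phi$ have mean $1$. So $[H:H^\circ]=p^2$ and $F_{\Phi'}=F_\Phi$.

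Each $F_{\Phi'}$ is an average of non-negative functions, and it vanishes to order exactly $|\Phi'|$ at $1$. Thus $|\Phi'|=|\Phi|$. The coroot of $\beta\in\Phi'$ is $2\beta/(\beta,\beta)\in\Lambda^*$, so $\Phi'\subset\Phi$ by Lemma \ref{L:lattice}. Therefore $H^\circ$ and $K$ have the same root datum, and there is an isomorphism $K\to H^\circ$ that is the identity on $T$. The two resulting representations of $K$ on $\bbC^n$ have the same character, so they are conjugate.
\end{proof}

From now on we assume that $H^\circ=K$.

\begin{lemma}\label{L:component}
The group $\mathcal E=H\cap(\U(1)^\Delta\rtimes\Delta)$ is an extension of $\Delta$ by $Z$, and $H=K\mathcal E$.
\end{lemma}

\begin{proof}
We have $\int|\tr|^2d\nu=\int_M|\tr|^2=1$, so $H$ is irreducible. Hence the group $H/K$, of order $p^2$, permutes the $p^2$ summands $V_\delta$ simply transitively.

An element $h\in H$ also permutes the $2p$ simple factors of $K$. For two distinct factors, count the summands on which both act non-trivially. The count is $p$ for the factors of $a_x$ and $a_{x+1}$, and for those of $b_y$ and $b_{y+1}$. It is $4$ for the factors of $a_x$ and $b_y$, and it is $0$ in all other cases. Since $p\neq4$, the element $h$ induces an automorphism of a graph that is a disjoint union of two $p$-cycles. This automorphism has odd order and its order is a power of $p$, so it is a rotation of each cycle. It therefore agrees with the action of some $\delta\in\Delta$.

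Now $h\delta^{-1}$ preserves every simple factor. A summand is determined by the set of factors acting non-trivially on it, so $h\delta^{-1}$ preserves every summand. The standard representation of $\SU(p)$ is not self-dual, so $h\delta^{-1}$ acts on each factor by an inner automorphism. Thus $h\in K\cdot\U(1)^\Delta\cdot\delta$.

By simple transitivity, $h\mapsto\delta$ induces an isomorphism $H/K\to\Delta$. Hence $H\cap\U(1)^\Delta=K\cap\U(1)^\Delta=Z$.
\end{proof}

\subsection{The $p$-th powers}

Call $\delta=(x,y)$ {\it diagonal} if $xy\neq0$. Let $\Omega\subset\U(n)$ be the set of $h$ such that $h^p$ has at most $p(p^2-p+1)^2$ distinct eigenvalues. It is invariant under conjugation.

\begin{lemma}\label{L:moment}
Let $g\in\U(1)^\Delta\cdot\delta$, and suppose that $c=g^p$ lies in $\mu_p^\Delta$. Let $k$ be Haar distributed in $K$. If $\delta$ is diagonal, then $kg\in\Omega$ always, and the mean of $\tr((kg)^p)$ is $\sum_{\delta'\in\Delta}c(\delta')$. If $\delta$ is not diagonal, then $kg\notin\Omega$ almost surely.
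\end{lemma}

\begin{proof}
Lift $k$ to a Haar distributed element $((a_i),(b_j))$ of $\SU(p)^{2p}$. We have
\[(kg)^p=k\cdot\delta(k)\cdots\delta^{p-1}(k)\cdot c.\]
Let $\delta=(x,y)$. If $x\neq0$, the first $p$ components of $k\cdot\delta(k)\cdots\delta^{p-1}(k)$ are the cyclic permutations of a product of all the $a_i$. They are conjugate to a single Haar distributed matrix $a$. If $x=0$, they are the matrices $a_i^p$. The last $p$ components are independent of the first and behave in the same way according to $y$.

If $\delta$ is diagonal, then $(kg)^p$ acts on $V_{\delta'}$ with the eigenvalues of
\[c(\delta')\,a\otimes\overline a\otimes b\otimes\overline b,\]
where $a$ and $b$ are independent and Haar distributed. The matrix $a\otimes\overline a$ has at most $p^2-p+1$ distinct eigenvalues, and $|\tr a|^2$ has mean $1$. This proves the first assertion.

Suppose $x\neq0$ and $y=0$. The eigenvalues on the summands $V_{(0,j)}$ are those of $c(0,j)\,a\otimes\overline a\otimes b_j^p\otimes\overline{b_{j+1}^p}$. Up to constant factors they are given by $(p^2-p+1)p^3$ distinct characters of a product of maximal tori. These take distinct values almost surely. The case $x=0$, $y\neq0$ is symmetric. If $\delta=0$, there are almost surely $p^6$ distinct eigenvalues. Both numbers exceed $p(p^2-p+1)^2$.
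\end{proof}

Choose $X,Y\in\mathcal E$ lying over $(1,0)$ and $(0,1)$. For $1\leq m\leq p-1$ put
\[c_m=(Y^mX)^p\in Z.\]

\begin{lemma}\label{L:pattern}
One of $c_1,\dots,c_{p-1}$ is a non-trivial scalar, and the others equal $1$.
\end{lemma}

\begin{proof}
We integrate $\tr(h^p)$ over $\Omega$ in two ways, using Lemma \ref{L:moment}.

For the measure $\nu$, take $g=\eta(\delta)\delta$. Then $g^p$ is the scalar $f(\delta)$, and the integral is
\[\sum_{\delta\text{ diagonal}}f(\delta)=(p-2)(p-1)-1.\]

For the measure $\st_H$, the cosets over the diagonal elements are represented by $(Y^mX)^j$ with $1\leq m,j\leq p-1$. Let $z_m$ be the number of $\delta'\in\Delta$ with $c_m(\delta')=1$. The integral is
\[\frac1{p^2}\sum_{m=1}^{p-1}\sum_{j=1}^{p-1}\sum_{\delta'\in\Delta}c_m(\delta')^j=\sum_{m=1}^{p-1}\Big(\frac{z_m}p-1\Big).\]
The element $c_m$ commutes with $Y^mX$, so it is invariant under translation by $(1,m)$. Write it additively as $P(x)+Q(y)$, as in (\ref{Eq:Z}). Then
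\[P(x+1)-P(x)=Q(y)-Q(y+m)\]
for all $x$ and $y$. Both sides are constant, so $c_m$ is an affine function. Thus $z_m/p-1$ equals $p-1$ if $c_m$ is trivial, $0$ if $c_m$ is not a scalar, and $-1$ if $c_m$ is a non-trivial scalar.

A sum of $p-1$ such numbers equals $(p-2)(p-1)-1$ only if $p-2$ of them equal $p-1$ and the remaining one equals $-1$.
\end{proof}

\begin{lemma}\label{L:linear}
There are $\kappa_0,\kappa_1\in\bbF_p$ such that $c_m(0,0)=\omega^{\kappa_0+\kappa_1m}$ for $1\leq m\leq p-1$.
\end{lemma}

\begin{proof}
Let $e_{(x,y)}$ be the standard basis of $\bbC^\Delta$. Write
\[Xe_{(x,y)}=e^{2\pi i\alpha(x,y)/p}e_{(x+1,y)},\qquad Ye_{(x,y)}=e^{2\pi i\beta(x,y)/p}e_{(x,y+1)},\]
where $\alpha$ and $\beta$ take values in $\bbR/p\bbZ$. Regard $\alpha$ and $\beta$ as periodic labels on the horizontal and vertical edges of the square lattice $\bbZ^2$. A word in $X$ and $Y$, applied to $e_{(0,0)}$, follows a lattice path. Its phase is the sum of the labels along the path.

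The commutator $X^{-1}Y^{-1}XY$ lies in $Z$. By (\ref{Eq:Z}) there are functions $P$ and $Q$, each with sum zero, such that
\[\beta(x,y)+\alpha(x,y+1)-\alpha(x,y)-\beta(x+1,y)=P(x)+Q(y).\]
The left side is the sum of the labels around the unit square with lower left corner $(x,y)$, taken with signs.

The words $(Y^mX)^p$ and $Y^{pm}X^p$ follow two paths from $(0,0)$ to $(p,pm)$. The second has phase $\kappa+m\kappa'$, where $\kappa,\kappa'\in\bbF_p$ are the values at $(0,0)$ of $X^p,Y^p\in Z$. The region between the two paths consists of the unit squares with lower left corners $(j,y)$, where $0\leq j\leq p-1$ and $0\leq y<jm$. So the phase of the first path exceeds that of the second by
\[\sum_{j=0}^{p-1}\sum_{y=0}^{jm-1}\big(P(j)+Q(y)\big)=m\sum_{j=0}^{p-1}jP(j)+\sum_{j=0}^{p-1}\widehat Q(jm),\qquad\widehat Q(l)=\sum_{y=0}^{l-1}Q(y).\]
Since $Q$ has sum zero, $\widehat Q(l)$ depends only on $l$ modulo $p$. As $m$ is invertible modulo $p$, the last sum does not depend on $m$. This proves the lemma.
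\end{proof}

\begin{proof}[Proof of Theorems \ref{T:datum}(2) and \ref{T:main}]
By Lemmas \ref{L:pattern} and \ref{L:linear}, the affine function $\kappa_0+\kappa_1m$ on $\bbF_p$ vanishes at $p-2\geq3$ points but not identically. This is absurd, so $H$ does not exist. This proves Theorem \ref{T:datum}(2). Theorem \ref{T:main} follows from Proposition \ref{P:system}, Equation (\ref{Eq:Dpi}) and Lemma \ref{L:group-datum}.
\end{proof}

\section{Complements}\label{S:remarks}

\begin{remark}
The defect is visible only in high degree. Suppose that the scalar $z\in\U(n)$ acts on $\rho$ by $z^k$. If $p\nmid k$, then $\DD(\rho)=\DD_M(\rho)=0$. If $p^2\mid k$, then $\phi(\rho)=\rho|_M$. So $\DD$ and $\DD_M$ can differ only when $p$ divides $k$ exactly once. They also agree on all the representations $V^{\otimes a}\otimes\overline V^{\otimes b}$, because $\phi(V)=V$.
\end{remark}

\begin{remark}
The proof of (\ref{Eq:sametrace}) does not use the choice made in Lemma \ref{L:random}. Suppose that elements $g_v$ can be found for which all the $L(s,b)$ are meromorphic on $\bbC$, as one expects from actual automorphic forms. Then the $L$-functions of the twisted system are meromorphic for $\Re s>1/p$, with the same zeros and poles there. The prime $p$ may be as large as we like.
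\end{remark}

\begin{remark}
The system can be given local parameters at all places. Take $F=\bbQ$. Choose primes $q_1,q_2\equiv1\pmod p$, each a $p$-th power residue modulo the other. Let $E$ be the compositum of the fields of degree $p$ and conductors $q_1$ and $q_2$. We may identify the decomposition groups at $q_1$ and $q_2$ with the two axes of $\Delta$, on which $f=1$.

For $v=q_1,q_2,\infty$, map $W_{\bbQ_v}$ to $\widetilde L_\bbQ$ through $W_\bbQ$. For every other $v$, do the same on the inertia group and send $\varphi_v$ to $\widetilde g_v$. All elements in the images come from admissible pairs. So Proposition \ref{P:twist} attaches a local parameter at every place to each automorphic family, compatibly with the operations in (F2).
\end{remark}

Our system says nothing about the functional equation, and this leaves a natural problem.

\begin{question}
Does a functorial system have a Langlands group if all its Rankin--Selberg $L$-functions satisfy functional equations of the expected form?
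\end{question}

\end{document}
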